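\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\cU}{{\cal U}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}
\title{{\bf Variational Methods for Irrelevant Operators in AdS/CFT}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that semiclassical AdS/CFT 1-point functions can be renormalized by local covariant counterterms to every order in the sources of irrelevant operators. The counterterms consist of a functional of the induced fields and of terms at least quadratic in the renormalized momenta, as conjectured by van Rees. They also solve the finite part of the variational problem. The proof allows dynamical gravity, logarithms and perturbative higher derivative corrections, and it assumes no asymptotic series. For gravity coupled to an irrelevant scalar with a polynomial or exponential potential, we show that the momentum dependent terms cannot be avoided. For a free scalar we find the order at which they are first needed. We also give an example in which no boundary term allows the Fefferman--Graham coefficients to be used as sources.
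\end{abstract}

\section{Introduction and motivation}

At leading order, the AdS/CFT correspondence \cite{AdSCFT} identifies the generating functional of the boundary theory with the on-shell bulk action $I$. This action has to be cut off at a large radius $r$ and corrected by a boundary term $B$, chosen so that
\begin{equation}\label{goal}
\lim_{r\to\infty}\delta(I-B)=\int d^dx\;\cO_A\,\delta J^A .
\end{equation}
Here $J^A$ are the sources and $\cO_A$ are the 1-point functions in their presence. Equation (\ref{goal}) asks for two things: the limit must exist, and it must contain only variations of the sources.

Andrade, Ba\~nados and Rojas \cite{ABR} showed that the first requirement can be met for any Lagrangian. The radial derivative of the boundary term in $\delta I$ is the variation of the Lagrangian, so every cutoff dependent term is a total variation. Their argument leaves three questions open. It takes an asymptotic series as given. It expresses $B$ through the coefficients of that series, vevs included, and does not control its form in terms of the fields at the cutoff. Finally, it does not decide whether the finite part of $B$ exists. Later general results on the finiteness of the symplectic potential can be found in \cite{CFSS,MZ}.

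When only relevant and marginal operators are sourced, the answers are known for a large class of theories. The term $B$ is a local functional of the induced fields \cite{HR}, fixed by the Hamilton--Jacobi equation \cite{dBVV,PS}. Papadimitriou \cite{Pap} interpreted its addition as a canonical transformation.

Irrelevant operators, which include almost all Kaluza--Klein modes, behave differently. Their sources must be treated perturbatively, and each order grows faster than the previous one. The vevs, which are non-local in the sources, then enter the divergences. Van Rees \cite{vR1,vR2} studied this at low orders in two models. He found that the divergences linear in the vevs cancel against ordinary counterterms, while the others require ``multi-trace'' counterterms, at least quadratic in the renormalized momenta. He conjectured that this is general, so that no counterterm linear in those momenta is ever needed (\cite{vR1}, Sec.~1.1). Such a term would not correspond to a local counterterm of the dual theory. Further examples appear in \cite{vR3,Broccoli,CM}, and a dimensional regularization was developed in \cite{Bzowski}. We know of no general proof. In \cite{vR1} the cancellation was left unproved even at first order in a cubic coupling.

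~

Our goal is to prove this conjecture and, with it, to answer the three questions above. We show that (\ref{goal}) holds to all orders with
\begin{equation}\label{B}
B=S[q]+F[q,P],\qquad P=p-\frac{\delta S}{\delta q},\qquad F=O(P^2),
\end{equation}
where $q$ are the induced fields and $p$ their momenta. The functionals $S$ and $F$ are local and covariant, and contain only terms that are divergent or finite by power counting. The examples show that $F$ cannot be dropped, and that the sources must sometimes be redefined.

The first step of the proof is Birkhoff's normal form, obtained by Lie transforms \cite{Birkhoff}. It extends the viewpoint of \cite{Pap} to transformations that mix fields and momenta. Multi-trace terms at a finite cutoff are also familiar from the Wilsonian approach \cite{Wilson}. The main new step is the argument of Sec.~\ref{ren}, which excludes the terms linear in $P$.

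We consider bosonic fields and, unlike \cite{ABR}, we expand around an AdS vacuum. We stay at tree level. For bulk loops see \cite{BMS}.

\section{Counterterms and 1-point functions}\label{main}

In this section we state and prove the main result. The fields $q^A$ are the metric $\gamma_{ij}$ on a closed manifold $M$ of dimension $d\ge2$, and finitely many tensor fields $\phi$. The momenta $p_A$ are densities, and we write $p\cdot\delta q=\int_M p_A\delta q^A$. The boundary is at $r\to\infty$ and a prime denotes $d/dr$. The action and its on-shell variation at the cutoff are
\begin{equation}\label{I}
I=\int dr\,\big(p\cdot q'-H[q,p]\big),\qquad \delta I=p\cdot\delta q .
\end{equation}

A {\it monomial} is a covariant product of $\phi$, $p_A$, the curvature of $\gamma$ and their covariant derivatives, formed with $\gamma$, $\gamma^{-1}$ and $\sqrt\gamma$. Its coefficient may be a polynomial in $r$; these are the usual logarithms. We use two additive gradings:
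\begin{center}
\begin{tabular}{l|cccccc}
 & $\gamma_{ij}$ & $\phi$ & $p_\phi$ & $p^{ij}$ & $\nabla_i$ & $R^i{}_{jkl}$\\ \hline
weight & $-2$ & $w_\phi$ & $-w_\phi$ & $2$ & $0$ & $0$\\
order & $0$ & $2$ & $3$ & $5$ & $3$ & $6$
\end{tabular}
\end{center}
The order only serves to organize inductions. The weight is the usual power counting: if $q^A\propto e^{-w_Ar}$ and $p_A\propto e^{w_Ar}$, a monomial of weight $w$ scales as $e^{-wr}$. For a field with $k_\uparrow$ upper and $k_\downarrow$ lower indices, the dual dimension is given by $d-\Delta_A=w_A+k_\downarrow-k_\uparrow$. Thus $\Delta=d$ for the metric, and we take all $\Delta_A>0$. An integrated monomial with $k$ derivatives has weight
\begin{equation}\label{count}
w=k-d+\sum_{\rm fields}(d-\Delta_A)+\sum_{\rm momenta}\Delta_A .
\end{equation}

The {\it level} of an integrated monomial is its order minus 5, and its {\it excess} is its weight. For a term in the expansion of a variable $q^A$ or $p_A$, the level and the excess are its order and weight minus those of the variable. We count $\delta G/\delta q^A$ as a term in $p_A$, and $\delta G/\delta p_A$ as a term in $q^A$. Conjugate variables have opposite weights and orders adding up to 5. This gives a rule that we use throughout:
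\begin{quote}
Functional differentiation preserves level and excess. Substituting a term for a variable adds levels and adds excesses.
\end{quote}
A {\it local series} is a formal sum of monomials with finitely many terms at each level. No convergence will be needed.

We assume that $H$ is a finite sum of $r$-independent integrated monomials, possibly multiplied by smooth functions of the scalars, and that its Taylor series is
\begin{equation}\label{hyp}
H=D+(\mbox{positive level}),\qquad D=-\sum_A w_A\int_M p_Aq^A .
\end{equation}
We check this for gravity coupled to matter in Secs.~\ref{gravity} and \ref{higher}. The gravitational constraints will not be used in the proof. They only restrict the values of $J$ and $\cO$.

It remains to specify the solutions. Let $s$ count powers of the irrelevant and marginal matter sources, and work modulo $s^{n+1}$. The boundary metric and the relevant sources stay finite. For a tensor $T$ put $\bar T=e^{(k_\uparrow-k_\downarrow)r}T$, and let $\psi$ stand for the barred versions of $\phi$ and of $p_A/\sqrt\gamma$. Consider a smooth family of solutions defined for large $r$, with $\delta$ the variation along the family. We call it {\it admissible} if, for some $\varepsilon,C>0$:
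\begin{enumerate}
\item[(i)] at order $s^0$, $\bar\gamma$ and $\bar\gamma^{-1}$ are bounded and $\psi=O(e^{-\varepsilon r})$;
\item[(ii)] at every order up to $s^n$, $\bar\gamma$, $\psi$, $\delta\bar\gamma$ and $\delta\psi$ are $O(e^{Cr})$.
\end{enumerate}
The same bounds are required of each $x$-derivative, locally uniformly along the family. In words, the background approaches AdS and the perturbations grow at most exponentially.

\medskip\noindent{\bf Theorem.} {\it Let $H$ satisfy (\ref{hyp}). There are local series $S[q]$ and $F[q,P]$ of positive level, containing only terms of weight $w\le0$ and with $F$ at least quadratic in $P$, that have the following property. Let $B_N$ be (\ref{B}) with $S$ and $F$ truncated at level $N$. For every $n$ there is an $N_0$ such that, for $N\ge N_0$ and every admissible family,
\begin{equation}\label{thm}
\lim_{r\to\infty}\delta(I-B_N)=\cO\cdot\delta J\qquad\mbox{modulo } s^{n+1}.
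\end{equation}
Here $J$ and $\cO$ are finite, canonically conjugate, and determine the whole asymptotic expansion of the solution. If (\ref{count}) cannot vanish for a term with two or more momenta, $J$ can be chosen to be the Fefferman--Graham source.}
\medskip

\subsection{The asymptotic problem}\label{normal}

We first construct new variables $(u,v)=(q,p)+(\mbox{positive level})$ and a local series $B_\infty$ of positive level such that
\begin{equation}\label{nf}
p\cdot\bd q-H\,dr=v\cdot\bd u-D[u,v]\,dr+\bd B_\infty .
\end{equation}
Here $\bd=\delta+dr\,\partial_r$ is the differential on phase space extended by $r$.

Suppose that $H=D+h+\cdots$, where $h$ has level $\ell\ge1$ and the dots have higher level. Let $\chi$ be a functional of level $\ell$, and let $X$ be the vector field with $Xq=\delta\chi/\delta p$, $Xp=-\delta\chi/\delta q$ and $Xr=0$. Since $X$ raises the level by $\ell$, its exponential is a well defined substitution of local series. Splitting $\chi=\sum_w\chi_w$ by weight, we have
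\begin{equation}
{\cal L}_X(p\cdot\bd q)=\bd\Big(p\cdot\frac{\delta\chi}{\delta p}-\chi\Big)+\partial_r\chi\,dr,\qquad XD=\sum_w w\,\chi_w .
\end{equation}
Therefore $e^{{\cal L}_X}(p\cdot\bd q-H\,dr)=p\cdot\bd q-\tilde H\,dr+\bd b$, where $b$ is a local series starting at level $\ell$ and
\begin{equation}
\tilde H=D+\sum_w\big[h_w-(\partial_r-w)\chi_w\big]+(\mbox{level}>\ell).
\end{equation}
The bracket vanishes if we choose
\begin{equation}\label{chi}
\chi_w=-\sum_{j\ge0}\frac{\partial_r^{\,j}h_w}{w^{j+1}}\quad(w\neq0),\qquad \chi_0=\int_0^r h_0\,dr .
\end{equation}
Both expressions are polynomial in $r$. We repeat this for $\ell=1,2,\dots$. Each level is changed only finitely many times, and (\ref{nf}) follows.

Hamilton's equations define the kernel of the differential of (\ref{nf}). In the new variables they are those of $D$, with solution
\begin{equation}\label{free}
u^A=e^{-w_Ar}J^A,\qquad v_A=e^{w_Ar}\cO_A .
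\end{equation}
At fixed $r$, (\ref{nf}) then reads $p\cdot\delta q-\delta B_\infty=\cO\cdot\delta J$. This is so far a formal identity, and $B_\infty$ is a general function of the momenta with terms of all weights.

\subsection{The renormalization problem}\label{ren}

One cannot simply discard the terms of positive weight in $B_\infty[q,p]$. When re-expanded in $(u,v)$ they acquire factors of the irrelevant sources, and may diverge. We must instead find $B$ of the form (\ref{B}) such that
\begin{equation}
Z[u,v]=B_\infty-B
\end{equation}
has only positive weights {\it as a series in $(u,v)$}.

Split $Z=Z^{(0)}+Z^{(1)}+Z^{(\ge2)}$ by the degree in $v$. The level $\ell$ terms $S_\ell$ and $F_\ell$ do not affect $Z$ below level $\ell$. At level $\ell$ they contribute $-S_\ell[u]-F_\ell[u,v]$. There is thus a unique recursive choice of $S$ and $F$, with weights $w\le0$, that leaves only positive weights in $Z^{(0)}$ and $Z^{(\ge2)}$.

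No freedom is left to adjust $Z^{(1)}$. We now show that it has only positive weights as well. From (\ref{nf}) and (\ref{B}),
\begin{equation}\label{key}
p\cdot\delta q-\delta B\;=\;P\cdot\delta q-\delta F\;=\;v\cdot\delta u+\delta Z .
\end{equation}
Since $P=v+(\mbox{positive level})$, the equation $P=0$ can be solved by iteration as $v=v_*(u)$, a local series of positive level. Since $F$ is at least quadratic in $P$, the middle expression in (\ref{key}) vanishes at $P=0$ for all variations, including those that leave this surface. The coefficients of $\delta u$ and $\delta v$ on the right must then vanish separately:
\begin{equation}\label{two}
v_*=-\frac{\delta Z}{\delta u}[u,v_*],\qquad\qquad
\frac{\delta Z^{(1)}}{\delta v}[u]=-\frac{\delta Z^{(\ge2)}}{\delta v}[u,v_*].
\end{equation}

Assume that all terms of $Z$ and of $v_*$ below level $\ell$ have positive excess. This is vacuous for $\ell=1$. Take the level $\ell$ part of the second equation. Every term on its right hand side contains one term of $Z$ and at least one term of $v_*$. Their levels are positive and add up to $\ell$, so each is below $\ell$, and the total excess is positive. Hence $Z^{(1)}=v\cdot\delta Z^{(1)}/\delta v$ has positive excess at level $\ell$, and so does all of $Z$.

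The first equation gives $v_*$ at level $\ell$ in terms of $Z$ up to level $\ell$ and of $v_*$ below level $\ell$. So $v_*$ also has positive excess at level $\ell$, and the induction is complete. This is the cancellation of the ``pseudo-non-local'' divergences observed in \cite{vR1}.

\subsection{Removing the cutoff}\label{limit}

We now pass from formal series to actual solutions. On an admissible family, a monomial of level $\ell$, its variation and their $x$-derivatives are
\begin{equation}\label{bound}
O\big(e^{(c_1-c_2\ell)r}\big),
\end{equation}
where $c_1,c_2>0$ depend only on $n$, $\varepsilon$, $C$ and the field content. To see this, write the monomial in barred variables. The number of derivatives plus the number of factors $\psi$ is at least $\ell/5$. Each derivative brings a factor $e^{-r}$, and each $\psi$ taken at order $s^0$ brings $e^{-\varepsilon r}$. Modulo $s^{n+1}$, at most $n$ factors are taken at higher order in $s$, and at most one is varied. By (ii) these cost a fixed exponential, independent of $\ell$. Taylor remainders of $\gamma^{-1}$, $\sqrt\gamma$ and smooth functions of the scalars obey the same bound, because the quantities in which we expand decay at order $s^0$.

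Let $u_N$, $v_N$ be the series $u(q,p,r)$, $v(q,p,r)$ truncated at level $N$. By Sec.~\ref{normal}, along a solution $u_N'+wu_N$ and $v_N'-wv_N$ are remainders of level above $N$. For large $N$ the derivatives of $e^{wr}u_N$ and $e^{-wr}v_N$ are therefore integrable, and
\begin{equation}\label{JO}
u_N=e^{-wr}J+O\big(e^{(c_1-c_2N)r}\big),\qquad v_N=e^{wr}\cO+O\big(e^{(c_1-c_2N)r}\big).
\end{equation}
The same holds for variations and $x$-derivatives. This defines smooth fields $J$ and $\cO$, which by (\ref{bound}) do not depend on $N$. The metric component of $J$ is non-degenerate, since at order $s^0$ it is the limit of $\bar\gamma$.

Any finite local expression in $(q,p)$ equals its expansion in $(u,v)$ through level $N$, plus a remainder bounded by (\ref{bound}). In that finite expansion we may use $u_{N'}$, $v_{N'}$ with $N'\gg N$, and then replace them by (\ref{free}) with an error that decays as fast as we wish. The formal series are thus true asymptotic expansions. Applied to (\ref{key}), this gives
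\begin{equation}
\delta(I-B_N)=\cO\cdot\delta J+\delta Z_N\big[e^{-wr}J,\,e^{wr}\cO\big]+O\big(e^{(c_1-c_2N)r}\big).
\end{equation}
The truncation $Z_N$ is a finite sum of terms of positive weight, so its variation tends to zero. This proves (\ref{thm}) for large $N$.

Finally, (i) and (\ref{JO}) force $J=O(s)$ for matter fields with $\Delta\ge d$. Each term in the expansion of $\psi$ or $\bar\gamma$ therefore has at most $n$ growing factors. It follows that (i) and (ii) hold with $\varepsilon$ and $C$ depending only on $n$ and the dimensions. A single $N_0$ thus works for all admissible families.

\subsection{The variational problem}\label{finite}

Equation (\ref{thm}) shows that the action is stationary at fixed $J$. It remains to compare $J$ with the Fefferman--Graham source $\varphi_0^A$, the coefficient of $r^0e^{-w_Ar}$ in $q^A$. The expansion of $q$ gives
\begin{equation}
\varphi_0=J+f(J,\cO),
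\end{equation}
where $f$ collects the $r$-independent terms of positive level and zero excess. If a term of $f^A$ contains $\cO$, multiplying it by $\cO_A$ gives a monomial of weight zero with at least two momenta. We call this a multi-trace resonance.

If the spectrum allows no such resonance, $f$ depends on $J$ alone. Make the point transformation $u\to u+f(u)$, with $v$ transforming as a covector. It preserves $v\cdot\bd u$. It also preserves $D$, because it commutes with the scaling by weights. Hence (\ref{nf}) holds in the new variables, the rest of the proof applies to them, and now $J=\varphi_0$. This completes the proof of the theorem.

The finite boundary term sought in \cite{ABR} therefore always exists in the absence of multi-trace resonances. In their presence it can fail to exist (Sec.~\ref{extremal}), and one must fix $J$ instead of $\varphi_0$. Note also that if $d/2<\Delta_A\le d$ for all fields, (\ref{count}) is positive for every term with two momenta. Then $F=0$, and we recover the standard counterterms of \cite{HR,PS}.

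\section{Examples}

We first compare with the known results for a cubic scalar. We then turn to gravity, where we show that $F$ is needed, and to extremal couplings.

\subsection{Cubic scalar and comparison with earlier results}

Take $V=\frac12m^2\Phi^2+\frac13\lambda\Phi^3$ on fixed AdS, with $\Delta_+=\Delta$, $\Delta_-=d-\Delta$ and $m^2=-\Delta_+\Delta_-$. The Hamiltonian is
\begin{equation}
H=\int_M\Big[2\gamma_{ij}\pi^{ij}+\frac{\Pi^2}{2\sqrt\gamma}-\sqrt\gamma\Big(\frac12(\partial\Phi)^2+V\Big)\Big],
\end{equation}
where the first term imposes $\gamma'=2\gamma$. Subtracting $S_0=-\frac12\Delta_-\int\sqrt\gamma\,\Phi^2$ from the action shifts the momenta and cancels the $\Phi^2$ term. Then (\ref{hyp}) holds, and the theorem applies to all orders in $\lambda$ and in derivatives.

For $x$-independent fields and irrational $\Delta$, the double-trace divergences can be written in closed form. Let $\cU=\frac12\Delta_-\Phi^2+\sum_{k\ge3}\cU_k\Phi^k$ solve $\frac12\cU_\Phi^2-d\,\cU=V$, and put $P=e^{dr}(\Phi'+\cU_\Phi)$. Per unit volume,
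\begin{equation}
\big(I+e^{dr}\cU\big)'=\tfrac12e^{-dr}P^2,\qquad P'=\cU_{\Phi\Phi}P .
\end{equation}
The solution with $P=0$ is a power series $\Phi_*(\xi)=\xi+\cdots$ in $\xi=Je^{-\Delta_-r}$. To first order in $P$, the product $P\,\partial\Phi_*/\partial J$ is constant and equals $\cO$. The terms of $I+e^{dr}\cU$ quadratic in $\cO$ are therefore
\begin{equation}\label{double}
-\frac{\cO^2}{2}\sum_{j\ge0}\frac{c_jJ^j\,e^{-[(j-1)\Delta_-+\Delta_+]r}}{(j-1)\Delta_-+\Delta_+},
\qquad \sum_jc_j\xi^j=\Big(\frac{d\Phi_*}{d\xi}\Big)^{-2}.
\end{equation}
With $e_k=k\Delta_--\Delta_+$ one finds
\begin{equation}
c_3=-\frac{4\lambda^3(100\Delta_-^2-32\Delta_-\Delta_++3\Delta_+^2)}{3\Delta_-^3\,e_2^3\,e_3\,e_4},\qquad \cU_5=\frac{2\lambda^3}{e_2^3\,e_3\,e_4}.
\end{equation}
Write $\cO=e_1\varphi_+$, where $\varphi_+$ is the coefficient of $e^{-\Delta_+r}$ in $\Phi$. Before the quintic counterterm is added, the coefficient of $J^3\varphi_+^2e^{-(2\Delta_-+\Delta_+)r}$ in the action is
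\begin{equation}
-\frac{e_1^2\,c_3}{2(2\Delta_-+\Delta_+)}-10\,\cU_5=
\frac{2\lambda^3(10\Delta_-^3-63\Delta_-^2\Delta_++26\Delta_-\Delta_+^2-3\Delta_+^3)}{3\Delta_-^3\,e_2^3\,e_3\,(2\Delta_-+\Delta_+)} .
\end{equation}
This agrees with Eq.~(49) of \cite{vR1}. Formula (\ref{double}) extends that result to every order.

\subsection{Gravity coupled to matter}\label{gravity}

Consider the Euclidean action
\begin{equation}\label{EH}
I=\int d^{d+1}x\sqrt{\hat g}\,\Big(-\frac12\hat R+\frac12G_{ab}(\Phi)\,\partial\Phi^a\!\cdot\partial\Phi^b+V(\Phi)\Big)-\int_M\sqrt\gamma\,K ,
\end{equation}
with $G$ and $V$ smooth, $G_{ab}(0)=\delta_{ab}$, and
\begin{equation}
V=-\tfrac12d(d-1)+\tfrac12\sum_a\Delta_a(\Delta_a-d)(\Phi^a)^2+O(\Phi^3).
\end{equation}
Near the boundary we use the gauge $ds^2=dr^2+\gamma_{ij}dx^idx^j$. The Hamiltonian is
\begin{align}
H&=Q[\pi,\Pi]+\int_M\sqrt\gamma\,\Big(\frac12R-\frac12G_{ab}\,\partial_i\Phi^a\partial^i\Phi^b-V\Big),\\
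Q[\pi,\Pi]&=\int_M\frac1{\sqrt\gamma}\Big(2\pi^{ij}\pi_{ij}-\frac{2(\pi^i{}_i)^2}{d-1}+\frac12G^{ab}\Pi_a\Pi_b\Big).
\end{align}
Subtract $S_0=-\int\sqrt\gamma\,U(\Phi)$ from the action. The new momenta are $p^{ij}=\pi^{ij}+\frac12\sqrt\gamma\,U\gamma^{ij}$ and $p_a=\Pi_a+\sqrt\gamma\,\partial_aU$, and
\begin{align}\label{Hshift}
H={}&Q[p]+\int_M\Big(\frac{2U}{d-1}\,p^i{}_i-G^{ab}\partial_aU\,p_b\Big)+\frac12\int_M\sqrt\gamma\,\big(R-G_{ab}\,\partial_i\Phi^a\partial^i\Phi^b\big)\nonumber\\
&+\int_M\sqrt\gamma\,\Big(\frac12G^{ab}\partial_aU\partial_bU-\frac{d\,U^2}{2(d-1)}-V\Big).
\end{align}
Choose $U=d-1+\frac12\sum_a(d-\Delta_a)(\Phi^a)^2$. The second line is then $O(\Phi^3)$, and the terms linear in $p$ begin with $D$. Every other term has order at least 6, so (\ref{hyp}) holds. The full counterterm is $S_0+S+F$.

Massive vectors are included in the same way. After $A_r$ is eliminated, a Proca field with momentum $E^i$ adds
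\[
\int_M\Big[\frac{E^iE_i+m^{-2}(\nabla_iE^i)^2}{2\sqrt\gamma}-\sqrt\gamma\Big(\frac14F_{ij}F^{ij}+\frac12m^2A_iA^i\Big)\Big]
\]
to $H$. The mass term is cancelled by adding $\frac12wA_iA^i$ to $U$, where $w=d-1-\Delta$ satisfies $w(w-d+2)=m^2$.

\subsection{Black branes and the need for multi-trace terms}

Take (\ref{EH}) with one scalar, $G=1$ and $\Delta=d+\mu$, $\mu>0$. We say that {\it single-trace counterterms suffice through order $n$} if some finite sum of monomials in $\gamma$ and $\Phi$ makes $\delta I$ finite, modulo $s^{n+1}$, on all admissible families of solutions. Multi-trace divergences were found in this system at the lowest order in \cite{vR1}, and a logarithm quadratic in the energy density appears in \cite{Yun}. We prove the following general statements.

{\it
\begin{enumerate}
\item[(a)] Single-trace counterterms suffice through order $n$ if $n\mu<d$.
\item[(b)] If $V$ is a finite sum of terms $c\,\Phi^ke^{\kappa\Phi}$ with real $\kappa$, they fail at some finite order, however small $\mu$ is. This includes every polynomial potential.
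\item[(c)] If $V$ is even and its Taylor coefficients beyond the mass term are non-negative, they first fail at the smallest even $n\ge d/\mu$. This includes the free scalar.
\end{enumerate}}

For (a), note that $P$ vanishes at $v=v_*$, so $F$ is at least quadratic in $\tilde v=v-v_*(u)$. By (\ref{count}), a monomial in $(u,\tilde v)$ with two or more momenta and $j$ scalar factors $u$ has weight at least $d-j\mu$. Replacing $\tilde v$ by $v-v_*$ cannot lower the weight, by Sec.~\ref{ren}. Only $j\le n$ contributes, so $\delta F\to0$ and $F$ can be dropped.

For the converse we use one family of regular solutions. Let $M$ be a torus, and integrate the $x$-independent field equations outwards from a smooth horizon on which $\Phi=s$. At order $s^0$ this is the AdS black brane. The higher orders solve linear equations whose coefficients, in barred variables, are bounded at large $r$. They thus grow at most exponentially. At first order, $(\sqrt\gamma\,\Phi')'=\mu\Delta\sqrt\gamma\,\Phi$ shows that $\Phi$ increases, so the scalar source is $J=sJ_1+O(s^2)$ with $J_1\ne0$.

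Rescaling a non-contractible circle gives an admissible family. It multiplies the action and any covariant counterterm by a common factor. A finite variation therefore requires a finite subtracted action.

Let $\cU=d-1-\frac12\mu\Phi^2+\cdots$ be the power series for which the second line of (\ref{Hshift}) vanishes. It exists because the coefficient of $\Phi^k$ enters that equation multiplied by $-(k\mu+d)\neq0$. Put $S_*=-\int\sqrt\gamma\,\cU$, and let $P$ now denote the momenta of $I-S_*$. For $x$-independent fields, $H$ is $Q[P]$ plus terms linear in $P$. Hence
\begin{equation}\label{IQ}
(I-S_*)'=P\cdot q'-H=Q[P].
\end{equation}

Expand the right hand side as in Sec.~\ref{limit}. When all vevs vanish, $P^i{}_j/\sqrt\gamma$ and $P_\Phi/\sqrt\gamma$ are series in $\xi=Je^{\mu r}$, with coefficients polynomial in $r$. Their equations of motion vanish at $P=0$, so their lowest terms would solve the linearized equations. Those have only the solutions $e^{-dr}$ and $e^{-\Delta r}$. Thus $P=0$ when the vevs vanish, and $Q$ is at least quadratic in the vevs.

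A term of $Q$ with $j$ sources, $l$ factors $\cO^{ij}$ and $m$ scalar vevs scales as $e^{(d+j\mu-ld-m\Delta)r}$. At order $s^n$ the dominant terms have $j=n$, $l=2$ and $m=0$, with $\cO^{ij}$ taken at $s=0$. There $\cO^{ij}$ is proportional to the stress tensor of the black brane, which is traceless and non-zero.

At linear order, a traceless $\cO^i{}_j$ cannot contribute to the scalars $P_\Phi$ and $P^i{}_i$. The traceless part of $P^i{}_j$ is conserved by Hamilton's equations, so at this order it equals $\cO^i{}_j$. The dominant part of $Q$ is thus $2\int\cO^i{}_j\cO^j{}_i/\sqrt\gamma$, with $\gamma=e^{2\sigma(r)}g$ taken from the solution with $P=0$, and $g$ the boundary metric. That solution obeys $\sigma'=\cU/(d-1)$ and $\Phi'=-\cU_\Phi$, which imply
\begin{equation}\label{wall}
\sigma''=-\frac{\Phi'^2}{d-1},\qquad V=-\frac{d-1}{2}\big(\sigma''+d\,\sigma'^2\big),\qquad \Phi''+d\,\sigma'\Phi'=V_\Phi .
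\end{equation}
It is given by power series $\Phi=\xi+\sum_{k\ge2}\Phi_k\xi^k$ and $r-\sigma=\sum_{k\ge2}\sigma_k\xi^k$, with $\sigma_2=1/(4(d-1))$. Define $y(\xi)=e^{d(r-\sigma)}=\sum_ny_n\xi^n$. We have found
\begin{equation}\label{TT}
(I-S_*)'\Big|_{s^n}=\Big(2\,y_nJ_1^n\int_M\frac{\cO^i{}_j\cO^j{}_i}{\sqrt g}+o(1)\Big)\,e^{(n\mu-d)r}.
\end{equation}

No other single-trace counterterm does better. On these solutions it would differ from $S_*$ by $\int\sqrt\gamma\sum_k\beta_k(r)\Phi^k$, with polynomial $\beta_k$. The first non-zero $\beta_k$ produces a divergence $\beta_k(r)e^{(k\mu+d)r}$ at order $s^k$, which (\ref{TT}) is too small to cancel. So $\beta_k=0$ for $k\le n$. We conclude that single-trace counterterms fail at order $n$ whenever $n\mu\ge d$ and $y_n\ne0$.

To prove (b) it is enough to show that $y$ is not a polynomial. Suppose it is. Since $y_2\ne0$, it has a complex zero, of some multiplicity $k$, at a finite $r=r_0$. Both $\sigma'$ and $\sigma''$ are rational in $\xi$. By the first equation in (\ref{wall}), the series for $\Phi$ converges and can be continued along a path that ends in a straight segment at $r_0$. Near $r_0$, up to holomorphic terms,
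\begin{equation}
\sigma=-\frac kd\log(r-r_0),\qquad \Phi=\pm i\sqrt{\frac{k(d-1)}{d}}\,\log(r-r_0).
\end{equation}
The real part of $\Phi$ stays bounded on the segment, so $V(\Phi)$ grows at most as a power of $|\log(r-r_0)|$. But the second equation in (\ref{wall}), which survives the continuation, gives $V$ a double pole with coefficient $-(d-1)k(k+1)/(2d)$. This is a contradiction.

For (c), the first and third equations in (\ref{wall}) give, for $k\ge2$,
\begin{align}
(d-1)k^2\mu^2\,\sigma_k&=\Phi'^2\,\big|_{\xi^k},\\
(k-1)\mu\,[(k+1)\mu+d]\,\Phi_k&=\big[\,d(1-\sigma')\Phi'+V_\Phi-\mu\Delta\Phi\,\big]_{\xi^k}.
\end{align}
By induction, all $\sigma_k$ and $\Phi_k$ are non-negative. Then $y_{2j}\ge(d\sigma_2)^j/j!>0$, and failure occurs at every even $n\ge d/\mu$.

It cannot occur earlier. The construction respects $\Phi\to-\Phi$, so a term of $F$ with an odd number $j$ of scalar factors $u$ contains a scalar momentum. Its weight is at least $\Delta-j\mu=d-(j-1)\mu$. The argument for (a) therefore applies to all orders below the smallest even $n\ge d/\mu$.

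\subsection{Extremal couplings and the integrability condition}\label{extremal}

We now show that the resonance condition in the theorem cannot be removed. Take three scalars on fixed AdS with interaction $\lambda\Phi_1\Phi_2\Phi_3$, where $\Delta_3=\Delta_1+\Delta_2$ and $\nu_a=2\Delta_a-d>0$. The logarithmic counterterm $r\,\Phi_3P_1P_2$ for this model was found in \cite{CM}. To first order in $\lambda$, the $x$-independent equations have the solutions
\begin{align}
\Phi_1&=b_1e^{-\Delta_1r}+\frac{\lambda\,a\,b_2}{\nu_1}\,r\,e^{-(d-\Delta_1)r},\nonumber\\
\Phi_2&=b_2e^{-\Delta_2r}+\frac{\lambda\,a\,b_1}{\nu_2}\,r\,e^{-(d-\Delta_2)r},\\
\Phi_3&=a\,e^{-(d-\Delta_3)r}-\frac{\lambda\,b_1b_2}{\nu_3}\,r\,e^{-\Delta_3r}.\nonumber
\end{align}
The Fefferman--Graham sources are $\varphi_0=(0,0,a)$ for all $b_1$ and $b_2$. At fixed $a$, the symplectic form per unit volume is
\begin{align}\label{omega}
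\omega=e^{dr}\sum_c\delta\Phi_c'\wedge\delta\Phi_c
&=-\lambda a\Big(r+\frac1{\nu_1}\Big)\delta b_1\wedge\delta b_2-\lambda a\Big(r+\frac1{\nu_2}\Big)\delta b_2\wedge\delta b_1\nonumber\\
&=\lambda a\Big(\frac1{\nu_2}-\frac1{\nu_1}\Big)\,\delta b_1\wedge\delta b_2 .
\end{align}

Suppose some boundary term gave $p\cdot\delta q-\delta B\to A\cdot\delta\varphi_0$ on near-boundary solutions. Integrating around a circle in the $(b_1,b_2)$ plane, we would get $\oint p\cdot\delta q\to0$. But this integral is the flux of (\ref{omega}), a non-zero constant when $\Delta_1\neq\Delta_2$. Hence no boundary term, local or not, solves the variational problem at fixed $\varphi_0$.

The free symplectic form is $\sum_c\nu_c\,\delta\varphi_{0,c}\wedge\delta b_c$. The obstruction (\ref{omega}) therefore disappears if one fixes instead
\begin{equation}
J_1=\varphi_{0,1}+\frac{\lambda\,a\,b_2}{\nu_1^2},\qquad J_2=\varphi_{0,2}+\frac{\lambda\,a\,b_1}{\nu_2^2}.
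\end{equation}
That logarithmic multi-trace counterterms can call for such redefinitions was noticed in \cite{vR2}. In \cite{vR3} they were avoided by tuning finite counterterms. The present example shows that this is not always possible.

\section{Higher order theories}\label{higher}

The theorem extends to actions with corrections $\sum_{k\ge1}\alpha^kL_k$ added to (\ref{EH}). Each $L_k$ may be any covariant polynomial in the bulk curvature, the gradients of the scalars and their covariant derivatives, with coefficients smooth in $\Phi$. We treat $\alpha$ perturbatively, as a multiple of $s$, and use the standard reduction of order by field redefinitions \cite{DS}.

Write $z=(q,p)$, and put the two-derivative part of the action in the form (\ref{I}). Its equations of motion are the vanishing of
\begin{equation}
E^q=q'-\frac{\delta H}{\delta p},\qquad E_p=p'+\frac{\delta H}{\delta q}.
\end{equation}
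Every radial derivative of $z$ is a local function of $z$, plus terms containing $E$ or its derivatives. After integrations by parts, the lowest correction that still contains radial derivatives takes the form
\begin{equation}
L_k=-h_k[z]-\eta_p\cdot E^q+\eta^q\cdot E_p+Y_k' ,
\end{equation}
with $h_k$, $\eta$ and $Y_k$ local and covariant. The shift $z\to z+\alpha^k\eta$ cancels the two middle terms, up to a total derivative and higher orders in $\alpha$. After $n$ such steps we have, modulo $\alpha^{n+1}$,
\begin{equation}
I=\int dr\,\Big(\tilde p\cdot\tilde q'-H[\tilde z]-\sum_k\alpha^kh_k[\tilde z]\Big)+Y,\qquad \tilde z=z+O(\alpha).
\end{equation}
The redefinition is invertible order by order, so it maps solutions to solutions. On shell, $Y$ and $z$ are local functions of $\tilde z$, and $\delta(I-Y)=\tilde p\cdot\delta\tilde q$. The term $Y$ plays the role of the Gibbons--Hawking term. Admissibility is preserved, because $\tilde z=z$ at order $s^0$ and the corrections grow at most exponentially.

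Give $\alpha$ weight 0 and order 6. Every $\alpha^kh_k$ then has positive level, so (\ref{hyp}) holds. At most $n$ factors of $\alpha$ occur in any term, which only changes $c_1$ in (\ref{bound}). Corrections to the dimensions and to the AdS radius appear as powers of $r$, through (\ref{chi}). The proof of Sec.~\ref{main} applies unchanged, and (\ref{goal}) holds to every order in $\alpha$ and in the sources, with
\begin{equation}
B=S_0[q]+Y+S[\tilde q]+F[\tilde q,\tilde P].
\end{equation}

\end{document}
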